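\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}[1]{\mathbb{A}^f_{#1}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}

\title[Adelic rigidity by interpolation]{Adelic rigidity by interpolation and the profinite classification of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

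\begin{document}

\begin{abstract}
Kammeyer and Kionke showed that, given the congruence subgroup property, two lattices in a higher rank simple Lie group are profinitely commensurable exactly when the algebraic groups defining them are isomorphic over the finite adeles. We give a short proof. The isomorphisms at the individual places come from $p$-adic Lie algebras, and a Lagrange interpolation formula for matrix coefficients shows that they are adelic. The same formula yields a short proof of the adelic superrigidity theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\K \in \{\R, \C\}$ and a connected absolutely almost simple $\K$-group $\bG$ whose $\K$-rank is at least two. In \cite{KK}, Kammeyer and Kionke describe the lattices of $\bG(\K)$ by the following data.

\begin{definition}
A pair $(K,\bH)$ is \emph{$\bG$-arithmetic} if $K$ is a number field lying densely in $\K$, and $\bH$ is a connected, simply connected, absolutely almost simple $K$-group that becomes isogenous to $\bG$ over $\K$ and is anisotropic at the remaining infinite places.
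\end{definition}

An isogeny carries an arithmetic subgroup of $\bH(K)$ to a lattice $\Gamma_{(K,\bH)} \subset \bG(\K)$, whose abstract commensurability class $\Phi(K,\bH)$ depends only on the pair. Margulis' arithmeticity theorem \cite[Theorem~IX.1.11]{Margulis} states that every lattice in $\bG(\K)$ belongs to one of these classes. The purpose of this note is to give a simpler proof of the main result of \cite{KK}.

\begin{theorem}[Kammeyer--Kionke]\label{thm:main}
Assume that $\bG$ has CSP. Then $\Phi$ induces a bijection between $\bG$-arithmetic pairs up to local isomorphism and lattices in $\bG(\K)$ up to profinite commensurability.
\end{theorem}

Here \emph{CSP} means that the congruence kernel of $\bH$ is finite for all $\bG$-arithmetic pairs $(K,\bH)$. A \emph{local isomorphism} from $(K_1,\bH_1)$ to $(K_2,\bH_2)$ consists of a topological isomorphism $\sigma \colon \A{K_1} \to \A{K_2}$ of the finite adele rings and an isomorphism of group schemes
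\[ \bH_1 \times_\sigma \A{K_2} \longrightarrow \bH_2 \times_{K_2} \A{K_2}. \]
\emph{Profinite commensurability} of two groups means that their profinite completions have isomorphic open subgroups.

The substance of the theorem is the construction of a local isomorphism. In \cite{KK}, this is done by applying Margulis superrigidity at every finite place and matching the places by nowhere density arguments. The resulting homomorphisms are glued over the product of all completions, using the representability of Hom schemes \cite[Exp.~XXIV]{SGA3}, and are then descended to the adele ring. Recent accounts continue to rely on this proof; see \cite[Theorem~3.10]{survey} and \cite[Section~2]{BK}.

Our main tool replaces both the gluing and the descent by one formula. A semisimple group has only finitely many representations of a given dimension. So the matrix entries of all the homomorphisms $\eta_v$ at the finite places $v$ lie in a single finite dimensional space of regular functions, and Lagrange interpolation gives
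\[ \eta_v(x) = \sum_{i=1}^m f_i(x)\, \eta_v(\gamma_i) \]
with functions $f_i$ and rational points $\gamma_i$ that \emph{do not depend on $v$}. If the finitely many families $(\eta_v(\gamma_i))_v$ are adelic, then the right hand side is a homomorphism over the adeles.

Under CSP, the $\eta_v$ can be found by differentiation, and the places are matched by comparing kernels. Hence our proof of Theorem~\ref{thm:main} makes no appeal to superrigidity, Hom schemes or integral models. Arithmeticity is needed only for surjectivity. The other inputs are strong approximation and textbook Lie theory.

The step at a single place is not new in substance. Reading off the local fields and groups from $p$-adic Lie algebras goes back to Aka \cite{Aka}; see also Kammeyer--Kionke--Raimbault--Sauer \cite[Lemma~2.2 and Proposition~2.4]{KKRS}. That CSP can stand in for superrigidity was observed by Bass--Milnor--Serre \cite[\S16]{BMS}. Pink \cite{Pink} proved rigidity of compact open subgroups over all non-archimedean local fields, and McReynolds--Spitler \cite[Theorems~1.6 and~1.7]{MS} obtain place-by-place isomorphisms in a much more general setting. Choosing a basis among the elements of a Zariski dense group is a classical device, used for instance by Vinberg \cite{Vinberg}. The closest relative of our interpolation lemma is the descent statement \cite[Lemma~2.2]{KK}, which presupposes that the homomorphisms have already been glued. Our contribution is the observation that the bound uniform in $v$ does the gluing too. No result of the papers named in this paragraph is used in our proofs.

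\subsection*{Structure of the article.}
Section~\ref{sec:tools} contains the interpolation lemma and the standard facts we need. Section~\ref{sec:open} describes the isomorphisms between compact open subgroups of adelic groups, and Section~\ref{sec:classification} deduces Theorem~\ref{thm:main}. Section~\ref{sec:superrigidity}, which is not needed for Theorem~\ref{thm:main}, shows that the lemma also gives the adelic superrigidity theorem of \cite{KK} in full, without CSP.

\section{Tools from algebraic groups}\label{sec:tools}

Except in Section~\ref{sec:classification}, from now on $\bG$ and $\bH$ denote connected linear algebraic groups over number fields $K$ and $L$, respectively. We write $V_f(L)$ for the set of finite places of $L$, $x_v$ for the $v$-component of an adelic point $x$, and $Z(\bH)$ for the center of $\bH$.

A family of homomorphisms over the fields $L_v$ need not come from one over $\A{L}$; consider conjugation by $\mathrm{diag}(p,1)$ on $\SL_2(\Q_p)$ for all $p$. The following lemma says that it is enough to test the family on rational points.

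\begin{lemma}[Interpolation]\label{lem:interpolation}
Let $\bG$ and $\bH$ be semisimple. Regard $\A{L}$ and all $L_v$ as $K$-algebras by means of a ring homomorphism $\sigma \colon K \to \A{L}$, and let
\[ \eta_v \colon \bG \times_K L_v \to \bH \times_L L_v, \qquad v \in V_f(L), \]
be homomorphisms of $L_v$-groups. Suppose there are a Zariski dense subset $D \subseteq \bG(K)$ and a map $\varphi \colon D \to \bH(\A{L})$ with
\[ \varphi(\gamma)_v \in Z(\bH)(L_v)\, \eta_v(\gamma) \qquad \text{for all } \gamma \in D \text{ and all } v. \]
Then there is exactly one homomorphism $\eta \colon \bG \times_\sigma \A{L} \to \bH \times_L \A{L}$ of $\A{L}$-group schemes whose components are the $\eta_v$.
\end{lemma}

\begin{proof}
Realize $\bH$ as a closed subgroup of $\SL_n$. The center has finitely many geometric points, and their entries are algebraic numbers. So $Z(\bH)(L_v)$ consists of integral matrices for almost all $v$. Consequently,
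\[ a(\gamma) := (\eta_v(\gamma))_v \in \bH(\A{L}) \qquad \text{for all } \gamma \in D. \]
We view $\eta_v$ as an $n \times n$ matrix with entries in $L_v \otimes_K K[\bG]$.

\medskip
Step 1: \emph{There is a finite dimensional $K$-subspace $W \subseteq K[\bG]$ such that, for every $v$, the entries of $\eta_v$ lie in $L_v \otimes_K W$.}

Fix an embedding $K \subset \C$. Representations of $\bG \times_K \C$ are completely reducible, and the irreducible one of highest weight $\lambda$ has dimension greater than $\langle \lambda, \alpha^\vee \rangle$ for every simple root $\alpha$. Hence there are only finitely many $n$-dimensional representations up to equivalence. Equivalent representations have the same span of matrix entries, so all these entries lie in $\C \otimes_K W$ for some finite dimensional $W \subseteq K[\bG]$. Each $L_v$ has the cardinality of $\C$ and therefore embeds into $\C$ over $K$. The entries of $\eta_v$ thus lie in $(L_v \otimes_K K[\bG]) \cap (\C \otimes_K W) = L_v \otimes_K W$.

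\medskip
Step 2: \emph{Construction of $\eta$.}

No nonzero element of $W$ vanishes on $D$. So we can choose $\gamma_1, \dots, \gamma_m \in D$ such that the evaluations at these points are a basis of $W^*$. Let $f_1, \dots, f_m \in W$ be the dual basis. Every $F \in L_v \otimes_K W$ satisfies $F = \sum_i F(\gamma_i) \otimes f_i$. By Step~1, the matrix
\[ \eta := \sum_{i=1}^m a(\gamma_i) \otimes f_i \ \in\ M_n\bigl(\A{L} \otimes_K K[\bG]\bigr) \]
therefore has $v$-component $\eta_v$ for every $v$.

For any $K$-vector space $X$, the map $\A{L} \otimes_K X \to \prod_v (L_v \otimes_K X)$ is injective, as one sees by choosing a basis of $X$. With $X = K[\bG]$, this shows that $\eta$ satisfies the equations defining $\bH$ and is determined by its components. With $X = K[\bG \times \bG]$, it shows that $\eta(xy) = \eta(x)\eta(y)$.
\end{proof}

\begin{remark}\label{rem:inverse}
Suppose that $\sigma$ comes from a bijection of places and isomorphisms of the corresponding completions, and use it to identify $\A{K}$ with $\A{L}$. If all $\eta_v$ are isomorphisms, and if the family $(\eta_v^{-1})$ also satisfies the hypothesis of the lemma, then $\eta$ is an isomorphism. Indeed, the lemma gives a homomorphism in the other direction, and both composites are the identity because their components are.
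\end{remark}

Next we list the standard results to be used. For $p$-adic Lie groups, see \cite[Part~II]{Serre} and \cite[Chapters~8 and~9]{DDMS}.

\begin{enumerate}[(F1)]
\item Closed subgroups of $p$-adic Lie groups are Lie subgroups, and compact ones are virtually pro-$p$. Continuous homomorphisms of $p$-adic Lie groups are analytic. One with zero differential is trivial on an open subgroup, and the image of a compact group $C$ has dimension at most $\dim C$.
\item If $\bG$ is semisimple, the kernel of $\Ad$ on $\bG(K_w)$ is $Z(\bG)(K_w)$. In particular, an element that centralizes an open subgroup is central. Open subgroups of $\bG(K_w)$ are Zariski dense.
\item For simply connected semisimple groups over a field of characteristic zero, every isomorphism of the Lie algebras is the differential of an isomorphism of the groups \cite[Proposition~I.1.4.13]{Margulis}.
\item If $\bG$ is simply connected and absolutely almost simple with $\bG(K \otimes_\Q \R)$ noncompact, then $\bG(K)$ is dense in $\bG(\A{K})$ (strong approximation, \cite[Theorem~7.12]{PR}). Hence each arithmetic subgroup $\Gamma$ has compact open closure $\overline{\Gamma}$ in $\bG(\A{K})$ and is Zariski dense by (F2).
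\end{enumerate}

We also recall how a Lie algebra remembers its field; compare \cite[Chapter~X]{Jacobson}.

\begin{lemma}\label{lem:centroid}
Let $\fg$ be an absolutely simple Lie algebra over a finite extension $k$ of $\Q_p$. Then $\fg$ is simple over $\Q_p$, and the $\Q_p$-linear endomorphisms of $\fg$ that commute with $\ad \fg$ are precisely the scalars in $k$.
\end{lemma}

\begin{proof}
A nonzero $\Q_p$-ideal $I$ contains the nonzero $k$-ideal $[\fg, I]$, so $I = \fg$. If $T$ commutes with $\ad \fg$ and $\lambda \in k$, then
\[ T(\lambda[x,y]) = [\lambda x, Ty] = \lambda T[x,y]. \]
Since $\fg = [\fg,\fg]$, the map $T$ is $k$-linear. The adjoint representation is absolutely irreducible, so $T$ is a scalar by Schur's lemma.
\end{proof}

\section{Adelic rigidity of open subgroups}\label{sec:open}

In this section, $\bG$ and $\bH$ are simply connected and absolutely almost simple, and both $\bG(K \otimes_\Q \R)$ and $\bH(L \otimes_\Q \R)$ are noncompact.

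\begin{theorem}\label{thm:open}
Let $\Psi \colon U \to U'$ be a topological isomorphism between compact open subgroups $U \subseteq \bG(\A{K})$ and $U' \subseteq \bH(\A{L})$. Then there are
\begin{itemize}
\item an isomorphism $\sigma \colon \A{K} \to \A{L}$ of topological rings,
\item an isomorphism $\eta \colon \bG \times_\sigma \A{L} \to \bH \times_L \A{L}$ of group schemes
\end{itemize}
such that $\Psi(u) \in Z(\bH)(\A{L})\, \eta(\sigma(u))$ for all $u \in U$.
\end{theorem}

We first treat one place at a time. For $w \in V_f(K)$, regard $\bG(K_w)$ as a direct factor of $\bG(\A{K})$ and put $U_w = U \cap \bG(K_w)$. This group is open in $\bG(K_w)$, compact, and normal in $U$.

\begin{lemma}[Local rigidity]\label{lem:local}
Let $v \in V_f(L)$ and let $\pi \colon U \to \bH(L_v)$ be a continuous homomorphism with open image. Then there are a place $w \in V_f(K)$, an isomorphism $\sigma_v \colon K_w \to L_v$ of topological fields, and an isomorphism $\eta_v \colon \bG \times_{\sigma_v} L_v \to \bH \times_L L_v$ such that
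\[ \pi(u) \in Z(\bH)(L_v)\, \eta_v(\sigma_v(u_w)) \qquad \text{for all } u \in U. \]
\end{lemma}

\begin{proof}
Each $\pi(U_w)$ is normal in the open group $\pi(U)$. If it is finite, then it has open centralizer and is central by (F2). The groups $U_w$ topologically generate an open subgroup of $U$, whose image is infinite and so does not lie in the finite center. Hence $\pi(U_w)$ is infinite for some $w$.

An infinite profinite group is virtually pro-$p$ for at most one prime $p$, so $w$ and $v$ lie over the same $p$. By (F1), the restriction of $\pi$ to $U_w$ has a nonzero differential $\beta \colon \fg_w \to \fh_v$. This is a homomorphism of $\Q_p$-Lie algebras from the Lie algebra of $\bG(K_w)$ to that of $\bH(L_v)$. For $u \in U$ and $x \in U_w$ we have
\[ \pi(u_w x u_w^{-1}) = \pi(uxu^{-1}) = \pi(u)\pi(x)\pi(u)^{-1}. \]
Differentiating in $x$ gives
\begin{equation}\label{eq:equivariance}
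\beta \circ \Ad(u_w) = \Ad(\pi(u)) \circ \beta.
\end{equation}
Thus the image of $\beta$ is stable under the open group $\pi(U)$, so it is an ideal. By Lemma~\ref{lem:centroid}, both Lie algebras are simple over $\Q_p$, and $\beta$ is bijective.

By the same lemma, conjugation by $\beta$ defines an isomorphism of $\Q_p$-algebras $\sigma_v \colon K_w \to L_v$ with $\beta(\lambda y) = \sigma_v(\lambda)\beta(y)$ for $\lambda \in K_w$ and $y \in \fg_w$. If we identify the two fields by $\sigma_v$, then (F3) shows that $\beta$ is the differential of an isomorphism $\eta_v$. Equation~\eqref{eq:equivariance} then also holds with $\eta_v(\sigma_v(u_w))$ in place of $\pi(u)$. So these two elements have the same image under $\Ad$, and (F2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Applying Lemma~\ref{lem:local} to each component of $\Psi$, we obtain $w(v)$, $\sigma_v$ and $\eta_v$ with
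\begin{equation}\label{eq:components}
\Psi(u)_v \in Z(\bH)(L_v)\, \eta_v(\sigma_v(u_{w(v)})) \qquad \text{for all } u \in U.
\end{equation}

Put $N_w = \{u \in U : u_w \text{ is central}\}$ and define $N'_v \subseteq U'$ likewise. The $N_w$ are pairwise distinct, because $U_w \subseteq N_{w'}$ holds exactly when $w' \neq w$. So are the $N'_v$. By \eqref{eq:components}, we have $\Psi(N_{w(v)}) = N'_v$, so $v \mapsto w(v)$ is injective. The same argument for $\Psi^{-1}$ shows that every $\Psi(N_w)$ is one of the $N'_v$, so $v \mapsto w(v)$ is also surjective. As the $\sigma_v$ preserve valuation rings, they combine to an isomorphism $\sigma \colon \A{K} \to \A{L}$ of topological rings. We use it to identify the two rings.

By (F4), the groups $\bG(K) \cap U$ and $\bH(L) \cap U'$ are Zariski dense. By \eqref{eq:components}, the family $(\eta_v)$ satisfies the hypothesis of Lemma~\ref{lem:interpolation} with $\varphi = \Psi$ on the first group, and $(\eta_v^{-1})$ satisfies it with $\varphi = \Psi^{-1}$ on the second. The lemma and Remark~\ref{rem:inverse} provide the isomorphism $\eta$. The asserted formula is \eqref{eq:components}.
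\end{proof}

\section{Classification up to profinite commensurability}\label{sec:classification}

We return to the notation of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(K_1,\bH_1)$ and $(K_2,\bH_2)$ be $\bG$-arithmetic pairs. The groups $\bH_i$ are isotropic over $\K$, so (F4) and Theorem~\ref{thm:open} apply to them. Choose compact open subgroups $U_i \subseteq \bH_i(\A{K_i})$ and put $\Gamma_i = \bH_i(K_i) \cap U_i$. Since $\Gamma_i$ is residually finite and isogenies have finite kernel, $\Gamma_i$ is abstractly commensurable with the lattice $\Gamma_{(K_i,\bH_i)}$.

The natural map $\widehat{\Gamma}_i \to U_i$ is onto by (F4). Its kernel is the congruence kernel, which is finite by CSP. So some open subgroup of $\widehat{\Gamma}_i$ maps isomorphically onto an open subgroup of $U_i$. Therefore the two lattices are profinitely commensurable if and only if $U_1$ and $U_2$ have isomorphic open subgroups.

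If they do, then the pairs are locally isomorphic by Theorem~\ref{thm:open}. Conversely, a local isomorphism induces an isomorphism $\bH_1(\A{K_1}) \cong \bH_2(\A{K_2})$ of topological groups, since the group scheme isomorphism and its inverse are given by polynomials. The image of $U_1$ then meets $U_2$ in a subgroup that is open in both.

This shows that the map in the theorem is well defined and injective. It is surjective by the arithmeticity theorem.
\end{proof}

\section{Consequences for adelic superrigidity}\label{sec:superrigidity}

Finally, we prove \cite[Theorems~3.2 and~3.4]{KK}. Here Lemma~\ref{lem:local} is replaced by the following hypothesis, taken from \cite[Definition~3.1]{KK}.

\begin{definition}\label{def:superrigid}
A simply connected absolutely almost simple $K$-group $\bG$ is \emph{algebraically superrigid} if it has the following property. Let $\Gamma \subseteq \bG(K)$ be arithmetic, let $\mathbf{M}$ be a connected absolutely almost simple group over a field $F$ of characteristic zero, and let $\delta \colon \Gamma \to \mathbf{M}(F)$ be a homomorphism with Zariski dense image. Then $\delta(\gamma) = \nu(\gamma)\eta(\sigma(\gamma))$ for exactly one triple consisting of an embedding $\sigma \colon K \to F$, a surjective $F$-homomorphism $\eta \colon \bG \times_\sigma F \to \mathbf{M}$, and a homomorphism $\nu \colon \Gamma \to Z(\mathbf{M})(F)$.
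\end{definition}

By Margulis \cite[Theorem~(C), p.~259]{Margulis}, this holds whenever the ranks of $\bG$ at the infinite places add up to at least two.

\begin{theorem}[Adelic superrigidity]\label{thm:superrigidity}
Let $\bG$ be algebraically superrigid with arithmetic subgroup $\Gamma$, and let $\bH$ be absolutely almost simple. Let $\varphi \colon \Gamma \to \bH(\A{L})$ be a homomorphism such that the closure of its image has an interior point. Then there are unique
\begin{itemize}
\item injection $w \colon V_f(L) \to V_f(K)$ and topological field isomorphisms $\sigma_v \colon K_{w(v)} \to L_v$, which define a surjection $\sigma \colon \A{K} \to \A{L}$,
\item homomorphism $\eta \colon \bG \times_\sigma \A{L} \to \bH \times_L \A{L}$ of group schemes,
\item homomorphism $\nu \colon \Gamma \to Z(\bH)(\A{L})$ with finite image
\end{itemize}
such that $\varphi(\gamma) = \nu(\gamma)\eta(\sigma(\gamma))$ for all $\gamma \in \Gamma$. We have $[L:\Q] \le [K:\Q]$, and in the case of equality $w$ and $\sigma$ are bijective.
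\end{theorem}

The statement in \cite{KK} uses the inverses $j_v = \sigma_v^{-1}$. They identify $\A{L}$ with a direct factor of $\A{K}$, and $\sigma$ is the projection to this factor.

\begin{proof}
The closure of $\varphi(\Gamma)$ is an open subgroup. In particular, $\Gamma$ is infinite, so $\bG(K \otimes_\Q \R)$ is noncompact and $\Gamma$ is Zariski dense by (F4). Each component $\varphi_v$ has Zariski dense image by (F2), so Definition~\ref{def:superrigid} provides a triple $(\sigma_v, \eta_v, \nu_v)$. As $\bG$ is almost simple, $\eta_v$ is an isogeny. Put $d = \dim \bG = \dim \bH$.

The $\sigma_v$ send algebraic integers to integers, so they define a ring homomorphism $\sigma \colon K \to \A{L}$. Lemma~\ref{lem:interpolation} yields $\eta$. The map $\nu = (\nu_v)$ is adelic because $\varphi$ and $\eta$ are. It has finite image because $\Gamma$ is finitely generated \cite[Theorem~4.2]{PR} and $Z(\bH)(\A{L})$ is abelian of finite exponent.

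For a prime $p$, let $R$ be the image of the $\Q_p$-algebra homomorphism
\begin{equation}\label{eq:sigma-p}
\prod_{u \mid p} K_u = K \otimes_\Q \Q_p \longrightarrow L \otimes_\Q \Q_p = \prod_{v \mid p} L_v
\end{equation}
induced by $\sigma$, and let $C$ be the closure of the image of $\Gamma$ in $\bG(R)$. Then $C$ is a compact $p$-adic Lie group of dimension at most $d \dim_{\Q_p} R$. Finitely many central translates of $\eta(C)$ cover the closure of the projection of $\varphi(\Gamma)$ to $\bH(L \otimes_\Q \Q_p)$, and this closure is open. So $\eta(C)$ is open, and (F1) gives
\[ d\,[L:\Q] = \dim \eta(C) \le \dim C \le d \dim_{\Q_p} R. \]
Hence \eqref{eq:sigma-p} is onto. A surjection between finite products of fields is a projection to some of the factors, followed by field isomorphisms. This gives the injection $w$ and extends $\sigma_v$ to an isomorphism $K_{w(v)} \to L_v$. It also gives $[L:\Q] \le [K:\Q]$. If the degrees agree, then \eqref{eq:sigma-p} is bijective for every $p$, and so are $w$ and $\sigma$.

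For uniqueness, take any data as in the theorem. Each component $\eta_v$ is surjective, since $\varphi_v(\Gamma)$ is Zariski dense and the center is finite. So $(\sigma_v|_K, \eta_v, \nu_v)$ is the triple from Definition~\ref{def:superrigid}. The embedding $\sigma_v|_K$ determines $w(v)$ and $\sigma_v$ by continuity, while $\eta$ and $\nu$ are determined by their components.
\end{proof}

For an arithmetic subgroup $\Gamma \subseteq \bG(K)$, let $q_\bG \colon \widehat{\Gamma} \to \overline{\Gamma} \subseteq \bG(\A{K})$ be the natural map.

\begin{corollary}
Let $\bG$ and $\bH$ be algebraically superrigid with infinite arithmetic subgroups $\Gamma$ and $\Delta$, and let $\Psi \colon \widehat{\Gamma} \to \widehat{\Delta}$ be an isomorphism. Then there are isomorphisms $\sigma$ and $\eta$ as in Theorem~\ref{thm:open} and a continuous homomorphism $\widehat{\nu} \colon \widehat{\Gamma} \to Z(\bH)(\A{L})$ with finite image such that
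\[ q_\bH(\Psi(x)) = \widehat{\nu}(x)\, \eta(\sigma(q_\bG(x))) \qquad \text{for all } x \in \widehat{\Gamma}. \]
\end{corollary}

\begin{proof}
By (F4), Theorem~\ref{thm:superrigidity} applies to $q_\bH \circ \Psi|_\Gamma$ and to $q_\bG \circ \Psi^{-1}|_\Delta$. Hence $[K:\Q] = [L:\Q]$. The first application therefore gives an isomorphism $\sigma$, together with $\eta$ and $\nu$, and its formula extends to $\widehat{\Gamma}$ by continuity. Each $\eta_v$ is an isogeny onto a simply connected group, hence an isomorphism. Taking $x = \Psi^{-1}(\delta)$ for $\delta \in \Delta$ shows that $(\eta_v^{-1})$ satisfies the hypothesis of Lemma~\ref{lem:interpolation}. So $\eta$ is an isomorphism by Remark~\ref{rem:inverse}.
\end{proof}

\end{document}
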